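\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{definition}[example]{Definition}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\qed{\hspace{3.5mm}\hfill$\square$\bigskip}

\def\FQSym{{\bf FQSym}}
\def\Sym{{\bf Sym}}
\def\SG{{\mathfrak S}}
\def\Std{{\rm Std}}
\def\Ev{{\rm Ev}}
\def\id{{\rm id}}
\def\F{{\bf F}}
\def\G{{\bf G}}
\def\I{{\bf I}}
\def\J{{\bf J}}
\def\LL{{\bf L}}
\def\ii{{\bf i}}
\def\jj{{\bf j}}
\def\nn{{\bf n}}
\def\xx{{\bf x}}
\def\yy{{\bf y}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}

\title[Descent algebras for wreath products]%
{Descent algebras for wreath products and the Cauchy kernel
of a colored alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

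\begin{document}

\begin{abstract}
We give a one-page proof of the theorem of Novelli and Thibon according to
which noncommutative multi-symmetric functions form descent algebras for the
wreath products $C\wr\SG_n$ and satisfy the splitting formula. The Cauchy
kernel is written as the sum of all standardized words over an alphabet whose
letters are colored by elements of the semigroup algebra of $C$. The internal
product of two kernels is then the kernel of the product of the alphabets, and
the theorem follows by taking coefficients. The argument is valid over the
integers and for any semigroup $C$. It also yields the duality with Poirier's
quasi-symmetric functions and the internal product of MacMahon's
multi-symmetric functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solomon's descent algebras of type $A$ \cite{Sol} assemble into the Hopf
algebra $\Sym$ of noncommutative symmetric functions \cite{NCSF1}, which lies
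inside the Hopf algebra $\FQSym$ of permutations \cite{MaR,NCSF6}. Composition
of permutations becomes the internal product of $\Sym$, and is tied to the Hopf
structure by an identity known as the splitting formula.

For wreath products $C\wr\SG_n$, an analog was found by Mantaci and
Reutenauer \cite{MR}. Its generators are identity permutations painted in a
single color. Novelli and Thibon \cite{NT04,NT} introduced a larger algebra
$\Sym^{(C)}$, whose generators mix the colors in prescribed proportions. Their
main theorem \cite[Theorem~5.8]{NT} says that, for a commutative semigroup $C$,
the homogeneous components of $\Sym^{(C)}$ are closed under the law of the
wreath product and satisfy the splitting formula. It also evaluates the
internal product of two generators, and shows that the generators are central.

The substance of this theorem is in its first two assertions. The announcement
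\cite{NT04} suggests adapting Patras's descent algebra of a graded bialgebra
\cite{Pat}, and \cite{NT} refers for them to Baumann and Hohlweg \cite{BH}.
These authors attach a bialgebra to any module of colors, with operations
expressed through coset representatives of Young subgroups. They establish a
splitting formula there, and derive closure from it. Short proofs of closure
are available for the smaller algebra of Mantaci and Reutenauer: Petersen
\cite{Pet} treats two colors by means of bipartite $P$-partitions, and Hsiao
\cite{Hs}, extending a method of Bidigare, lets a semigroup of colored ordered
set partitions act on one of its left ideals.

In the following, the whole theorem is read off from the identity
\begin{equation}\label{intro}
K(X)*K(Y)=K(XY),
\end{equation}
where $K(X)$ is the sum of the standardized words of all words over an ordered
alphabet $X$, and $XY$ is the lexicographic product. Each letter of $X$ carries
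\emph{one} color, but this color is a linear combination of elements of $C$.
In this way, the generators with mixed colors arise as coefficients, while the
proof of (\ref{intro}) is the same three-line comparison as without colors.
Closure is then immediate, the splitting formula is the distributive law
$(X+X')Y=XY+X'Y$, and centrality is the equality $XY=YX$ when $X$ has one
letter. We use no cosets, no auxiliary semigroup and no duality. Neither the
bialgebra axioms nor the freeness of $\Sym^{(C)}$ enter the argument.

The two ingredients are known separately. The property of standardization
behind (\ref{intro}) is the principle of radix sorting \cite[\S5.2.5]{Kn}. It
underlies Gessel's theorem on bipartite $P$-partitions \cite{Ge84} and the
composition of riffle shuffles \cite{BD}. Without colors, (\ref{intro}) is the
reproducing property of the noncommutative Cauchy kernel (see \cite{NCSF2},
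and \cite{NTpark} for a variant). Colors taken in an algebra are used in
\cite{BH}, and the colored kernel and the product of colored alphabets appear
in \cite{NT}, where they define a second internal product by duality. What is
added here is the direct verification of (\ref{intro}) in the algebra of the
wreath product, and the resulting proof of the theorem.

The proof occupies Sections~\ref{sec-kernel} and~\ref{sec-main}, and relies
only on the definitions. The remaining sections show that the same identity
gives the related results of \cite{NT} and \cite{MR}.

\section{Background and notations}

\subsection{Standardization}

Tuples are always compared lexicographically. For a word $w=w_1\cdots w_n$ over
a totally ordered set, $\Std(w)$ is the permutation $\sigma\in\SG_n$
characterized by
\begin{equation}\label{std}
\sigma(p)<\sigma(q)\quad\Longleftrightarrow\quad (w_p,p)<(w_q,q).
\end{equation}
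For example, $\Std(2121)=3142$. If $\tau\in\SG_n$, we write
$w\tau=w_{\tau(1)}\cdots w_{\tau(n)}$.

\subsection{The algebra $\FQSym^{(C)}$}

Let $C$ be a semigroup, written multiplicatively. It need not be finite or
commutative, and need not have an identity. A \emph{colored permutation}
$(\sigma,u)\in\SG_n\times C^n$ is viewed as a word whose $p$-th letter is
$\sigma(p)$, painted in the color $u_p$.

The free $\Z$-module $\FQSym^{(C)}$ with basis $(\F_{\sigma,u})$ is graded by
$n$ and carries three operations.
\begin{itemize}
\item The \emph{product} $\F_{\sigma,u}\F_{\tau,v}$ is the sum of the $\F$
indexed by all shuffles of $(\sigma,u)$ and $(\tau,v)$, the letters of $\tau$
being first increased by the length of $\sigma$. Letters keep their colors.
\item The \emph{$r$-fold coproduct} $\Delta^{(r)}\F_{\sigma,u}$ is obtained by
cutting $(\sigma,u)$ in all ways into $r$ possibly empty factors, and
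standardizing each factor. Again, letters keep their colors.
\item The \emph{internal product} is zero on elements of different degrees. In
degree $n$, it is the law of the wreath product $C\wr\SG_n$:
\begin{equation}\label{intp}
\F_{\sigma,u}*\F_{\tau,v}=\F_{\sigma\tau,\,(u\tau)\cdot v},
\end{equation}
where the dot is the componentwise product of $C^n$.
\end{itemize}
We denote by $\mu_r$ the $r$-fold product, and by $*_r$ the factorwise internal
product on the $r$-th tensor power.

\begin{note}
{\rm
In \cite{NT}, the starting point is the sum $\G_{\sigma,u}$ of all colored
words with standardized word $\sigma$ and color word $u$, and
$\F_{\sigma,u}=\G_{\sigma^{-1},u\sigma^{-1}}$. There, the product concatenates
words, so that it prescribes the standardized words of the first and of the
last positions. The coproduct separates the small values from the large ones.
Since inversion exchanges positions and values, these are the two rules above.

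Formula (\ref{intp}) becomes
$\G_{\sigma,u}*\G_{\tau,v}=\G_{\tau\sigma,\,u\cdot(v\sigma)}$. For commutative
$C$, this is the operation denoted by $*'$ in \cite[Theorem~5.8]{NT}. In
general, it is the operation $*'$ of the opposite semigroup.
}
\end{note}

\subsection{The subalgebra $\Sym^{(C)}$}

Let $\nn=(n_c)_{c\in C}$ be a finitely supported vector of nonnegative
integers, of weight $|\nn|=\sum_c n_c$. The \emph{evaluation} $\Ev(u)$ of a
word $u$ over $C$ is the vector counting the occurrences of each color. Set
\begin{equation}\label{defS}
S_\nn=\sum_{\Ev(u)=\nn}\F_{\id,u},
\end{equation}
so that $S_{\bf 0}=1$. A \emph{vector composition} is a sequence
$\I=(\ii_1,\dots,\ii_m)$ of nonzero vectors, called its columns. The products
$S^\I=S_{\ii_1}\cdots S_{\ii_m}$ span the subalgebra $\Sym^{(C)}$, whose
component of degree $n$ is denoted by $\Sym^{(C)}_n$.

\section{The Cauchy kernel}\label{sec-kernel}

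\subsection{Linear colors}

Extend the scalars to a polynomial ring $R$ over $\Z$, and let $R[C]$ be the
semigroup algebra. We define $\F_{\sigma,u}$ for $u\in R[C]^n$ by
multilinearity. For example,
\begin{equation}
\F_{21,(sc+td,\,c)}=s\,\F_{21,cc}+t\,\F_{21,dc}
\qquad (s,t\in R;\ c,d\in C).
\end{equation}
The rules for the three operations are multilinear in the colors, so they hold
unchanged for these elements.

\begin{definition}
An \emph{alphabet} is a finite totally ordered set $X$ in which each letter $x$
has a color $\bar x\in R[C]$. Its \emph{kernel} is
\begin{equation}
K(X)=\sum_{w\in X^*}[w],\qquad\text{where}\quad
[w]=\F_{\Std(w),\,(\bar w_1,\dots,\bar w_n)}.
\end{equation}
The \emph{sum} $X+Y$ is the disjoint union, with $X$ placed before $Y$. The
\emph{product} $XY$ is the set $X\times Y$ in lexicographic order, the letter
$(x,y)$ having color $\bar x\bar y$.
\end{definition}

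A kernel has finitely many terms in each degree, and identities between kernels
are understood degree by degree.

\subsection{Operations on kernels}

\begin{lemma}\label{key}
For all alphabets $X$ and $Y$,
\begin{align}
K(X)K(Y)&=K(X+Y),\label{Kprod}\\
\Delta^{(r)}K(X)&=K(X)^{\otimes r},\label{Kcop}\\
K(X)*K(Y)&=K(XY).\label{Kint}
\end{align}
\end{lemma}

\Proof
A word over $X+Y$ is in exactly one way a shuffle of some $a\in X^*$ with some
$b\in Y^*$. As $X$ comes before $Y$, its standardized word is the corresponding
shuffle of $\Std(a)$ with the shifted $\Std(b)$. This is (\ref{Kprod}).

A factor of $w$ and the corresponding factor of $\Std(w)$ have the same
standardized word. Hence $\Delta^{(r)}[w]$ is the sum of the
$[w^1]\otimes\cdots\otimes[w^r]$ over all factorizations $w=w^1\cdots w^r$.
This is (\ref{Kcop}).

Finally, let $a\in X^n$ and $b\in Y^n$, with $\sigma=\Std(a)$ and
$\tau=\Std(b)$. Define $w\in(XY)^n$ by $w_p=(a_{\tau(p)},b_p)$. Applying
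(\ref{std}) first to $a$ and then to $b$, we get
\begin{equation}\label{radix}
\begin{split}
\sigma\tau(p)<\sigma\tau(q)
&\iff (a_{\tau(p)},\tau(p))<(a_{\tau(q)},\tau(q))\\
&\iff (a_{\tau(p)},b_p,p)<(a_{\tau(q)},b_q,q),
\end{split}
\end{equation}
that is, $\sigma\tau=\Std(w)$. The color of $w_p$ is
$\bar a_{\tau(p)}\bar b_p$, so $[a]*[b]=[w]$ by (\ref{intp}). The map
$(a,b)\mapsto w$ is a bijection from $X^n\times Y^n$ to $(XY)^n$, because $w$
determines $b$, hence $\tau$, hence $a$. This is (\ref{Kint}).
\qed

For example, $a=2121$ and $b=2112$ give $\sigma=3142$, $\tau=3124$ and
\begin{equation}
w=(2,2)(2,1)(1,1)(1,2),\qquad \Std(w)=4312=\sigma\tau.
\end{equation}

\subsection{Generic alphabets}

Let $X=\{x_1<\dots<x_m\}$. Write $\bar x_k=\sum_c x_k^{(c)}c$ and
$\xx_k^\nn=\prod_c(x_k^{(c)})^{n_c}$. By multilinearity and (\ref{defS}), the
one-letter alphabet $\{x_k\}$ has kernel $\sum_\nn\xx_k^\nn S_\nn$. Thus, by
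(\ref{Kprod}),
\begin{equation}\label{expand}
K(X)=\Big(\sum_\nn\xx_1^\nn S_\nn\Big)\cdots\Big(\sum_\nn\xx_m^\nn S_\nn\Big).
\end{equation}
In particular, \emph{the coefficient of any monomial of $R$ in any kernel lies
in $\Sym^{(C)}$.}

Conversely, \emph{every $S^\I$ is such a coefficient.} Indeed, let $\I$ have
$m$ columns, and take for the $x_k^{(c)}$ independent indeterminates, with $c$
ranging over the finitely many colors which occur in $\I$. Then $S^\I$ is the
coefficient of $\xx^\I=\xx_1^{\ii_1}\cdots\xx_m^{\ii_m}$ in (\ref{expand}). We
call such an alphabet \emph{generic} for $\I$. Distinct generic alphabets are
always given disjoint sets of indeterminates.

\section{Generalized descent algebras}

\subsection{The main theorem}\label{sec-main}

For commutative $C$, the following statement is \cite[Theorem~5.8]{NT}.

\begin{theorem}\label{main}
Let $C$ be a semigroup.
\begin{enumerate}
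\item Each $\Sym_n^{(C)}$ is closed under the internal product.
\item $\Sym^{(C)}$ is closed under the coproduct, and for
$U_1,\dots,U_r,V\in\Sym^{(C)}$,
\begin{equation}\label{split}
(U_1\cdots U_r)*V=
\mu_r\big[(U_1\otimes\cdots\otimes U_r)*_r\Delta^{(r)}V\big].
\end{equation}
\item If $|\ii|=|\jj|=n$, then
$S_\ii*S_\jj=\sum_{|\nn|=n} d_{\ii\jj}^\nn S_\nn$, where $d_{\ii\jj}^\nn$ is
the number of ways of writing a given word of evaluation $\nn$ as $u\cdot v$,
with $\Ev(u)=\ii$ and $\Ev(v)=\jj$.

For $C=(\N,+)$, this is the coefficient of $m_\mu$ in the product
$m_\alpha m_\beta$ of monomial symmetric polynomials in $n$ variables, where
$\alpha=(0^{i_0}1^{i_1}\cdots)$, $\beta=(0^{j_0}1^{j_1}\cdots)$ and
$\mu=(0^{n_0}1^{n_1}\cdots)$.
\item If $C$ is commutative, then $S_\ii*S^\J=S^\J*S_\ii$ for all $\ii$ and
$\J$.
\end{enumerate}
\end{theorem}

\Proof
(1) Let $X$ and $Y$ be generic for $\I$ and $\J$. By (\ref{Kint}), $S^\I*S^\J$
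is the coefficient of $\xx^\I\yy^\J$ in the kernel $K(XY)$, so it lies in
$\Sym^{(C)}$.

(2) The first claim is obtained by taking coefficients in (\ref{Kcop}). Next,
$(X_1+\dots+X_r)Y$ and $X_1Y+\dots+X_rY$ are the same alphabet, so
Lemma~\ref{key} gives
\begin{equation}
\begin{split}
\big(K(X_1)\cdots K(X_r)\big)*K(Y)
&=K(X_1Y)\cdots K(X_rY)\\
&=\mu_r\big[(K(X_1)\otimes\cdots\otimes K(X_r))*_r\Delta^{(r)}K(Y)\big].
\end{split}
\end{equation}
Taking coefficients for generic alphabets, we get (\ref{split}) for
$U_k=S^{\I_k}$ and $V=S^\J$, hence in general by linearity.

(3) We have $\F_{\id,u}*\F_{\id,v}=\F_{\id,u\cdot v}$, so the coefficient of
$\F_{\id,w}$ in $S_\ii*S_\jj$ counts the factorizations $w=u\cdot v$ of the
statement. It depends only on $\Ev(w)$, as one sees by permuting the positions
of $u$, $v$ and $w$ simultaneously. For $C=\N$, the linear map
$\F_{\id,u}\mapsto z_1^{u_1}\cdots z_n^{u_n}$ turns $*$ into the product of
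polynomials, and sends $S_\ii$, $S_\jj$, $S_\nn$ to $m_\alpha$, $m_\beta$,
$m_\mu$.

(4) If $X$ has one letter, then $XY$ and $YX$ are both ordered as $Y$, and
they have the same colors since $C$ is commutative. Hence
$K(X)*K(Y)=K(Y)*K(X)$, and it remains to take coefficients.
\qed

The proof of (1) is also a multiplication rule. The letter $(x_k,y_l)$ of $XY$
has color $\sum_c t_{kl}^{(c)}c$, where
\begin{equation}\label{tkl}
t_{kl}^{(c)}=\sum_{de=c}x_k^{(d)}y_l^{(e)},
\end{equation}
so that, with brackets denoting the extraction of a coefficient,
\begin{equation}\label{rule}
S^\I*S^\J=[\xx^\I\yy^\J]\ \prod_{(k,l)}^{\rightarrow}
\Big(\sum_\nn{\bf t}_{kl}^\nn S_\nn\Big),
\end{equation}
the factors being taken in lexicographic order.

\subsection{The splitting formula in $\FQSym^{(C)}$}

Without colors, the splitting formula is known to hold for arbitrary left
factors \cite[\S7]{NCSF7}, and \cite{BH} also works in the ambient bialgebra.
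This stronger form follows from Lemma~\ref{key} too. We use the factorization
of the product through shifted concatenation, as in \cite[\S2]{NCSF7}.

\begin{proposition}
Formula {\rm(\ref{split})} holds for all $U_1,\dots,U_r\in\FQSym^{(C)}$ and
$V\in\Sym^{(C)}$.
\end{proposition}

\Proof
We may adjoin an identity $1$ to $C$. By (\ref{Kcop}) and extraction of
coefficients, it suffices to show that $U\mapsto U*K(Y)$ is multiplicative.
Let $U$ and $U'$ be homogeneous of degrees $p$ and $q$, and let $K_p$, $K_q$ be
the components of these degrees of $K(Y)$.

Let $\bullet$ be the bilinear operation which keeps only the concatenation
among the shuffles defining the product, and set
$D=\F_{\id,1^p}\F_{\id,1^q}$. By (\ref{intp}),
\begin{equation}
UU'=(U\bullet U')*D,\qquad
(U\bullet U')*(K_p\bullet K_q)=(U*K_p)\bullet(U'*K_q).
\end{equation}
Apply (\ref{Kint}) to an alphabet $X$ of two letters with colors $s\cdot1$ and
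$t\cdot1$, where $s,t$ are new indeterminates. The coefficient of $s^pt^q$ is
$D*K(Y)=K_pK_q=(K_p\bullet K_q)*D$. Since $*$ is associative,
\begin{equation}
(UU')*K(Y)=(U\bullet U')*(K_p\bullet K_q)*D=(U*K_p)(U'*K_q).
\end{equation}
\qed

\section{Quasi-symmetric and multi-symmetric functions}

\subsection{A basis of $\Sym^{(C)}$}

The two applications below need the following fact, which was not used so far.

\begin{lemma}\label{basis}
The $S^\I$ are linearly independent.
\end{lemma}

\Proof
By the definition of the kernel, $S^\I$ is the sum of the $\F_{\Std(w),u}$ over
the pairs $(w,u)\in\{1,\dots,m\}^n\times C^n$ such that, for each $k$, the
colors at the positions of $k$ in $w$ have evaluation $\ii_k$. Here $m$ is the
number of columns of $\I$, and $n$ is the degree of $S^\I$.

In a nontrivial relation, choose a term $S^\I$ with $m$ maximal, and a pair
$(w,u)$ for $\I$ in which $w$ is weakly decreasing. Then $w$ consists of $m$
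nonempty constant blocks. If a word $w'$ over $\{1,\dots,m\}$ has the same
standardized word, its letters in each of these blocks are strictly greater
than those in all later blocks, which forces $w'=w$. So $\F_{\Std(w),u}$ occurs
in $S^\I$ and in no other term of the relation, a contradiction.
\qed

\subsection{The internal coproduct}

Formula (\ref{expand}) can be written
\begin{equation}
K(X)=\sum_\I M_\I(X)S^\I,\qquad
M_\I(X)=\sum_{k_1<\dots<k_p}\xx_{k_1}^{\ii_1}\cdots\xx_{k_p}^{\ii_p},
\end{equation}
where $\I=(\ii_1,\dots,\ii_p)$. The $M_\I$ are Poirier's monomial
quasi-symmetric functions \cite{Poi,NT}. Write
$S^\I*S^\J=\sum_\LL d_{\I\J}^\LL S^\LL$.

\begin{proposition}\label{dual}
For all alphabets $X$ and $Y$,
\begin{equation}\label{delta}
M_\LL(XY)=\sum_{\I,\J}d_{\I\J}^\LL\,M_\I(X)M_\J(Y).
\end{equation}
\end{proposition}

\Proof
Compare the coefficients of $S^\LL$ in (\ref{Kint}).
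\qed

This passes to infinite alphabets, since a monomial involves only finitely many
variables. Suppose that each element of $C$ has finitely many factorizations
$c=de$. Then, by (\ref{rule}), only finitely many $d_{\I\J}^\LL$ are nonzero
for a given $\LL$, and (\ref{delta}) shows that $f\mapsto f(XY)$ is a coproduct
dual to $*$. The variables (\ref{tkl}) are those of the $C$-product of
alphabets in \cite[\S5.3]{NT}. Therefore, the internal product defined there by
duality is the law of the wreath product.

\subsection{Commutative images}

By Lemma~\ref{basis}, $\Sym^{(C)}$ is a free algebra on the $S_\nn$,
$\nn\ne{\bf 0}$. Its commutative image is the polynomial ring on the complete
multi-symmetric functions $h_\nn$ of MacMahon (see \cite{Ge87}). Let $\pi$ be
the quotient map $S_\nn\mapsto h_\nn$.

\begin{proposition}
For $U,V\in\Sym^{(C)}$, the element $\pi(U*V)$ depends only on $\pi(U)$ and
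$\pi(V)$. Thus $*$ induces an internal product on multi-symmetric functions.
\end{proposition}

\Proof
By (\ref{expand}), the image of a kernel under $\pi$ does not depend on the
order of the alphabet. Reordering $X$ and $Y$ merely reorders $XY$. Hence, by
(\ref{Kint}), $\pi(S^\I*S^\J)$ is unchanged when the columns of $\I$ or of $\J$
are permuted. The differences $S^\I-S^{\I'}$, where $\I'$ is a rearrangement of
$\I$, span $\ker\pi$.
\qed

\section{Examples}

\subsection{The Mantaci-Reutenauer algebra}

Let $S_n^{(c)}=\F_{\id,c^n}$. Give the letters of $X$ and $Y$ the colors
$s_kc_k$ and $t_ld_l$, where $s_k,t_l$ are indeterminates and $c_k,d_l\in C$.
The letters of $XY$ then have the colors $s_kt_l\,c_kd_l$, which are of the
same kind. Taking a coefficient in (\ref{Kint}) gives the rule of \cite{MR}:
\begin{equation}
\big(S_{i_1}^{(c_1)}\cdots S_{i_p}^{(c_p)}\big)*
\big(S_{j_1}^{(d_1)}\cdots S_{j_q}^{(d_q)}\big)
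=\sum_{(m_{kl})}\ \prod_{(k,l)}^{\rightarrow}S_{m_{kl}}^{(c_kd_l)},
\end{equation}
summed over the nonnegative integer matrices with row sums $i_1,\dots,i_p$ and
column sums $j_1,\dots,j_q$.

\subsection{Two colors}

Let $C=\{1,g\}$ with $g^2=1$, and write $\nn=(n_1,n_g)$. To compute
$(S_{(1,1)}S_{(0,1)})*(S_{(0,1)}S_{(2,0)})$, give $X$ the colors $p+qg$ and
$rg$, and give $Y$ the colors $sg$ and $t$. The four letters of $XY$ have the
colors
\begin{equation}
sq+sp\,g,\qquad tp+tq\,g,\qquad rs,\qquad rt\,g,
\end{equation}
and we want the coefficient of $pqrst^2$ in $K(XY)$. According to whether $s$
is paired with $q$, $p$ or $r$, we find the three terms
\begin{equation}
S_{(1,0)}S_{(1,0)}S_{(0,1)}+S_{(0,1)}S_{(0,1)}S_{(0,1)}+S_{(1,1)}S_{(1,0)},
\end{equation}
in agreement with \cite[Example~5.4]{NT}.

\begin{thebibliography}{99}

\bibitem{BH} P. Baumann and C. Hohlweg,
{\it A Solomon descent theory for the wreath products $G\wr\SG_n$},
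Trans. Amer. Math. Soc. {\bf 360} (2008), 1475--1538.

\bibitem{BD} D. Bayer and P. Diaconis,
{\it Trailing the dovetail shuffle to its lair},
Ann. Appl. Probab. {\bf 2} (1992), 294--313.

\bibitem{NCSF7} G. Duchamp, F. Hivert, J.-C. Novelli and J.-Y. Thibon,
{\it Noncommutative symmetric functions VII: free quasi-symmetric functions
revisited}, arXiv:0809.4479.

\bibitem{NCSF6} G. Duchamp, F. Hivert and J.-Y. Thibon,
{\it Noncommutative symmetric functions VI: free quasi-symmetric functions and
related algebras}, Internat. J. Algebra Comput. {\bf 12} (2002), 671--717.

\bibitem{NCSF1} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh
and J.-Y. Thibon, {\it Noncommutative symmetric functions},
Adv. Math. {\bf 112} (1995), 218--348.

\bibitem{Ge84} I. Gessel,
{\it Multipartite $P$-partitions and inner products of skew Schur functions},
Contemp. Math. {\bf 34} (1984), 289--317.

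\bibitem{Ge87} I. Gessel,
{\it Enumerative applications of symmetric functions},
S\'em. Lothar. Combin. {\bf 17} (1987), B17a.

\bibitem{Hs} S. K. Hsiao,
{\it A semigroup approach to wreath-product extensions of Solomon's descent
algebras}, arXiv:0710.2081.

\bibitem{Kn} D. E. Knuth,
{\it The art of computer programming, vol.~3: Sorting and searching},
Addison-Wesley, 1973.

\bibitem{NCSF2} D. Krob, B. Leclerc and J.-Y. Thibon,
{\it Noncommutative symmetric functions II: transformations of alphabets},
Internat. J. Algebra Comput. {\bf 7} (1997), 181--264.

\bibitem{MaR} C. Malvenuto and C. Reutenauer,
{\it Duality between quasi-symmetric functions and the Solomon descent
algebra}, J. Algebra {\bf 177} (1995), 967--982.

\bibitem{MR} R. Mantaci and C. Reutenauer,
{\it A generalization of Solomon's algebra for hyperoctahedral groups and other
wreath products}, Comm. Algebra {\bf 23} (1995), 27--56.

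\bibitem{NT04} J.-C. Novelli and J.-Y. Thibon,
{\it Free quasi-symmetric functions of arbitrary level}, arXiv:math/0405597.

\bibitem{NTpark} J.-C. Novelli and J.-Y. Thibon,
{\it Hopf algebras and dendriform structures arising from parking functions},
arXiv:math/0511200.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon,
{\it Free quasi-symmetric functions and descent algebras for wreath products,
and noncommutative multi-symmetric functions}, arXiv:0806.3682.

\bibitem{Pat} F. Patras,
{\it L'alg\`ebre des descentes d'une big\`ebre gradu\'ee},
J. Algebra {\bf 170} (1994), 547--566.

\bibitem{Pet} T. K. Petersen,
{\it A note on three types of quasisymmetric functions}, arXiv:math/0508149.

\bibitem{Poi} S. Poirier,
{\it Cycle type and descent set in wreath products},
Discrete Math. {\bf 180} (1998), 315--343.

\bibitem{Sol} L. Solomon,
{\it A Mackey formula in the group ring of a Coxeter group},
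J. Algebra {\bf 41} (1976), 255--268.

\end{thebibliography}

\end{document}
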